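\documentclass[10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of ill-posedness for the BGK model]{A short proof of the ill-posedness of the BGK model in the exponential class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Park and Yun proved that a solution of the BGK (Bhatnagar--Gross--Krook) model can leave an exponentially weighted space instantly, however small its initial datum. We give short, self-contained proofs of both their homogeneous and their inhomogeneous theorem. For the latter, we place the region of high temperature around a single vacuum point instead of at spatial infinity. Free transport fills this vacuum so quickly that the usual Picard iteration converges for all time, and the particles emitted before it is filled already make the weighted norm infinite. The solution is global and is unique among mild solutions of finite mass and energy.
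\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The BGK model}
The BGK model \cite{BGK,Wel} describes a rarefied gas in which collisions are modelled by relaxation to local equilibrium. With unit relaxation time, the distribution function $f(t,x,v)\ge0$, where $x,v\in\R^N$, satisfies
\begin{equation}\label{BGK}
\partial_tf+v\cdot\nabla_xf=\M(f)-f,\qquad f(0)=f_0.
\end{equation}
The operator $\M$ acts in the velocity variable. Write $\jb{v}=(1+|v|^2)^{1/2}$ and
\[
\|g\|_{L^1_2}=\int_{\R^N}\jb{v}^2|g(v)|\,dv,\qquad
\|F\|_{\mathcal E}=\int_{\R^N}\|F(x,\cdot)\|_{L^1_2}\,dx .
\]
For a non-zero, non-negative $g\in L^1_2$, the density $\rho>0$, bulk velocity $u$, temperature $T>0$ and local Maxwellian are given by
\[
(\rho,\rho u,N\rho T)=\int_{\R^N}(1,v,|v-u|^2)\,g\,dv,\qquad
\M(g)=\frac{\rho}{(2\pi T)^{N/2}}\exp\Big(-\frac{|v-u|^2}{2T}\Big),
\]
and we set $\M(0)=0$. It follows from the definition that $\|\M(g)\|_{L^1_2}=\|g\|_{L^1_2}$ and that, for $a,R>0$ and $b\in\R^N$,
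\begin{equation}\label{inv}
\tilde g(z)=a\,g(b+Rz)\quad\Longrightarrow\quad \M(\tilde g)(z)=a\,\M(g)(b+Rz).
\end{equation}
In particular, a positive multiple of a solution is a solution.

Define
\begin{equation}\label{mild}
S_tF(x,v)=e^{-t}F(x-tv,v),\qquad
\Phi f(t)=S_tf_0+\int_0^tS_{t-s}\M(f)(s)\,ds .
\end{equation}
A \emph{mild solution} on $[0,t_*]$ is a non-negative Borel function $f$ such that $\sup_{t\le t_*}\|f(t)\|_{\mathcal E}<\infty$ and $f(t)=\Phi f(t)$ almost everywhere for each $t\in[0,t_*]$. It is \emph{global} if this holds for every $t_*$. In the mixed norms $L^p_xL^q_v$ and $L^q_vL^p_x$, the norm written on the right is taken first.

\subsection{Two ill-posedness theorems}
Much of the Cauchy theory for \eqref{BGK} rests on the inequality
\begin{equation}\label{PP}
\|\jb{v}^k\M(g)\|_{L^\infty_v}\le C\|\jb{v}^kg\|_{L^\infty_v},\qquad k>N+2,
\end{equation}
of Perthame and Pulvirenti \cite{PP}. Lee, Park and Yun \cite{LPY} discovered that it has no analogue for the weights
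\[
w_{\alpha,\beta,\delta}(v)=(1+|v|^2)^{\delta}e^{\alpha|v|^\beta},
\]
and that the equation is ill-posed in the corresponding spaces. Their observation, on which we also rely, is that a function of bounded weighted norm can have temperature of order $R^2$ and density as large as $e^{-CR^\beta}$. The tail of its Maxwellian is then too heavy for the weight. We reprove their two ill-posedness theorems.

\subsubsection{The spatially homogeneous case}
The first is \cite[Theorem 1.1]{LPY}. Here $f$ does not depend on $x$, and \eqref{BGK} is an ordinary differential equation in $L^1_2$.

\begin{theorem}[homogeneous ill-posedness]\label{thm:hom}
Let $N\ge1$, $\alpha,\beta,\varepsilon>0$ and $1\le p\le\infty$.
\begin{enumerate}
\item If $\beta\ge2$, there is $f_0(v)\ge0$ with $\|e^{\alpha|v|^\beta}f_0\|_{L^p_v}<\varepsilon$ whose solution satisfies
\[
\|e^{\alpha|v|^\beta}f(t)\|_{L^p_v}=\infty\quad\text{for all }t>0.
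\]
\item If $\beta<2$, there are $f_{n,0}(v)\ge0$ with $\sup_n\|e^{\alpha|v|^\beta}f_{n,0}\|_{L^p_v}<\varepsilon$ whose solutions satisfy
\[
\lim_{n\to\infty}\|e^{\alpha|v|^\beta}f_n(t)\|_{L^p_v}=\infty\quad\text{for all }t>0.
\]
\end{enumerate}
\end{theorem}

\subsubsection{The spatially inhomogeneous case}
The main theorem says that, once dependence on $x$ is allowed, a single solution blows up whatever the value of $\beta$. The following statement contains \cite[Theorem 1.2]{LPY}.

\begin{theorem}[inhomogeneous ill-posedness]\label{thm:main}
Let $N\ge1$, $\alpha,\beta,\varepsilon>0$ and $\delta\ge0$. There is a continuous, spatially inhomogeneous $f_0\ge0$ on $\R^N_x\times\R^N_v$ for which \eqref{BGK} has a unique global mild solution $f$, and such that, for all $1\le p,q\le\infty$,
\begin{equation}\label{small}
\|w_{\alpha,\beta,\delta}f_0\|_{L^p_xL^q_v}+\|w_{\alpha,\beta,\delta}f_0\|_{L^q_vL^p_x}+\|w_{\alpha,\beta,\delta}f_0\|_{L^\infty_{x,v}}\le\varepsilon,
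\end{equation}
whereas
\begin{equation}\label{blow}
\|w_{\alpha',\beta,\delta}f(t)\|_{L^p_xL^q_v}=\|w_{\alpha',\beta,\delta}f(t)\|_{L^q_vL^p_x}=\infty
\qquad\text{for all }\alpha'>0\text{ and }t>0.
\end{equation}
\end{theorem}

\begin{remark}
(1) In \cite{LPY} one has $\beta\le2$, the solution is constructed for a short time, and it is unique in a class defined by pointwise bounds on $(\rho,u,T)$. Here it is global, and it is unique among all mild solutions of finite mass and energy.

(2) The proof also gives \eqref{blow} for $w_{\alpha',\beta',\delta}$ whenever $\beta'>2\beta/(2+\beta)$. Indeed, the positive term in the exponent in \eqref{final} becomes $\alpha'R^{\beta'(1+\beta/2)}$, which still dominates $R^\beta$.

(3) The results on the Boltzmann equation that \cite{LPY} proves for comparison are independent of these theorems and are not considered here.
\end{remark}

\subsection{Comparison with earlier proofs}
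The datum in \cite{LPY} is supported in $|x|^\gamma\le|v|\le2|x|^\gamma+10$ for a suitable $\gamma>0$. At spatial infinity its temperature grows like $|x|^{2\gamma}$ and its density is exponentially small, and both features persist in time. The bound \eqref{PP} is too coarse for so small a density. The proof therefore propagates sharp pointwise bounds on $\rho$, $u$ and $T$. This calls for a study of the transported cut-off, integral estimates for Maxwellians of variable temperature along characteristics, and a contraction estimate in an adapted norm \cite[Sections 3 and 4]{LPY}. Lee, Park, Son and Yun \cite{LPSY} have since treated a half-space with inflow data. They streamline the Maxwellian estimate and show that the blow-up persists in any continuation of the solution, but their construction again requires sharp control of the three fields.

We avoid this analysis by changing the datum to a multiple of
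\begin{equation}\label{datum}
f_0(x,v)=\min\big\{|x|^{1/3},\ \jb{x}^{-N-3}e^{-2\alpha|v|^\beta}\big\}.
\end{equation}
Near $x=0$ it is constant in $v$ on a large ball, so its temperature is large. On the other hand, free transport alone raises the density there to at least $ct^{1/3}$. This bounds the Lipschitz constant of $\M$ by the integrable function $Ct^{-2/3}$, and existence and uniqueness follow by iteration. For the blow-up, the temperature need not stay large. It suffices that it be of order $R^2$ for a time $e^{-CR^\beta}$, and over such a time \eqref{PP} shows that the gain term cannot change its order of magnitude.

The tools for existence are classical. Global solutions go back to Perthame \cite{Per}. The combination of weighted $L^\infty$ bounds, a lower bound on the density from free transport, and Lipschitz continuity of $\M$ in $L^1_2$ is due to \cite{PP}, and Mischler \cite{Mis} adapted it to the whole space. We use this scheme with a lower bound that degenerates at $t=0$. Every estimate that we need, including \eqref{PP}, is proved below.

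\medskip
\noindent\textbf{Organization.} Section 2 proves Theorem \ref{thm:hom}. Section 3 contains two lemmas on the local Maxwellian. Section 4, which does not depend on Section 2, proves Theorem \ref{thm:main}. The positive constants $c$ and $C$ may change from line to line.

\section{Ill-posedness in the spatially homogeneous case}

A profile that is constant on a ball makes everything explicit.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:hom}}]
For $R\ge1$, let $g_R=\lambda e^{-2\alpha R^\beta}\mathbf 1_{|v|\le R}$. Since $e^{\alpha|v|^\beta}g_R\le\lambda e^{-\alpha|v|^\beta}$, we can fix $\lambda>0$ so that $\sup_R\|e^{\alpha|v|^\beta}g_R\|_{L^p_v}<\varepsilon$. The fields of $g_R$ are
\[
\rho=c_N\lambda R^Ne^{-2\alpha R^\beta},\qquad u=0,\qquad T=\frac{R^2}{N+2}.
\]
They are conserved, so the solution is $f_R(t)=e^{-t}g_R+(1-e^{-t})\M(g_R)$. Hence, with $c$ independent of $R$,
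\[
e^{\alpha|v|^\beta}f_R(t,v)\ge c(1-e^{-t})\exp\Big(\alpha|v|^\beta-2\alpha R^\beta-\frac{(N+2)|v|^2}{2R^2}\Big).
\]
If $\beta\ge2$ and $2\alpha R^2>N+2$, the right-hand side tends to infinity with $|v|$, which proves (1). For (2), put $V=R^{1+\beta/2}$. On the shell $V\le|v|\le2V$ the exponent is at least
\[
\alpha R^{\beta(1+\beta/2)}-(2\alpha+2N+4)R^\beta .
\]
Both this quantity and the measure of the shell tend to infinity as $R=n\to\infty$.
\end{proof}

\section{Two lemmas for the inhomogeneous case}

In this section $g\in L^1_2$ is non-negative and non-zero, $(\rho,u,T)$ are its fields, and
\[
\Lambda=1+|u|+\sqrt T .
\]
If $v=u+\sqrt T z$, the triangle inequality gives
\begin{equation}\label{weights}
\jb{v}\le\Lambda\jb{z},\qquad \jb{z}\le\frac{\Lambda}{\sqrt T}\jb{v}.
\end{equation}

The first lemma is a form of the estimates in \cite{PP}. A similar use of Chebyshev's inequality appears in \cite[Section 2]{PY}.

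\begin{lemma}\label{lem:PP}
Suppose that $g\le K\jb{v}^{-k}$ with $k>N+2$. Then, with $C=C(N,k)$,
\[
\M(g)\le CK\jb{v}^{-k}\qquad\text{and}\qquad \frac{\Lambda^2}{\sqrt T}\le \frac{CK}{\rho}.
\]
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{peak}
\rho\le CK\,T^{N/2}\Lambda^{-k}.
\end{equation}
Put $r=\sqrt{2NT}$. By Chebyshev's inequality, the ball $|v-u|\le r$ carries at least half of the mass of $g$. If $2r\le1+|u|$, then $1+|v|\ge(1+|u|)/2\ge\Lambda/3$ on this ball, and \eqref{peak} follows. If $2r>1+|u|$, then $\Lambda\le3r$, and splitting the integral at $|v|=r/2$ gives
\[
\frac{\rho r^2}{2}=N\rho T\le\int_{\R^N}|v|^2g\,dv\le\frac{\rho r^2}{4}+CKr^{N+2-k}.
\]
Thus $\rho\le CKr^{N-k}$, and \eqref{peak} holds again.

By \eqref{weights} and \eqref{peak}, we have $\jb{v}^k\M(g)\le CK\jb{z}^ke^{-|z|^2/2}\le CK$. Since $\Lambda\ge1$ and $\Lambda\ge\sqrt T$, we also have $\Lambda^2/\sqrt T\le(\Lambda/\sqrt T)^N\Lambda^{k-N}\le CK/\rho$.
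\end{proof}

The second lemma is a Lipschitz estimate whose constant involves only one of the two functions.

\begin{lemma}\label{lem:Lip}
For every non-negative $h\in L^1_2$,
\[
\|\M(g)-\M(h)\|_{L^1_2}\le C_N\frac{\Lambda^4}{T}\,\|g-h\|_{L^1_2}.
\]
\end{lemma}

\begin{proof}
Suppose first that $(\rho,u,T)=(1,0,1)$, and put $d=\|g-h\|_{L^1_2}$. The Maxwellian $\M(h)$ is a function of the moments $\mu=\int(1,v,|v|^2)h\,dv$. On a small fixed ball about $(1,0,N)$ this function is smooth, and its gradient in $\mu$ is bounded by $Ce^{-|v|^2/4}$. Since $|\mu-(1,0,N)|\le Cd$, the mean value theorem gives $\|\M(g)-\M(h)\|_{L^1_2}\le Cd$ whenever $d\le d_0$, for some $d_0=d_0(N)>0$. If $d>d_0$, then
\[
\|\M(g)-\M(h)\|_{L^1_2}\le\|g\|_{L^1_2}+\|h\|_{L^1_2}\le2(N+1)+d\le Cd.
\]
In general, apply \eqref{inv} to both $g$ and $h$ with $a=T^{N/2}/\rho$, $b=u$ and $R=\sqrt T$. The case just treated gives
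\[
\int_{\R^N}\jb{z}^2|\M(g)-\M(h)|\,dv\le C_N\int_{\R^N}\jb{z}^2|g-h|\,dv,\qquad z=\frac{v-u}{\sqrt T},
\]
and the lemma follows from \eqref{weights}.
\end{proof}

\section{Ill-posedness in the spatially inhomogeneous case}

From now on $f_0$ is the function \eqref{datum}, and
\[
k=N+3,\qquad \Psi(x,v)=\jb{v}^{-k}\min\{\jb{x}^{-k},\jb{v}^{-k}\}.
\]
Note that $\|\Psi\|_{\mathcal E}<\infty$. Constants depend only on $N$, $\alpha$ and $\beta$ unless we say otherwise.

\begin{theorem}\label{thm:exist}
Problem \eqref{BGK} with datum \eqref{datum} has a global mild solution $f$, and every mild solution on an interval $[0,t_*]$ coincides with it. There is a constant $A$ such that
\begin{equation}\label{X}
S_tf_0\le f(t)\le S_tf_0+A(e^{At}-1)\Psi\qquad\text{for all }t\ge0.
\end{equation}
\end{theorem}

We first deduce the main theorem from this statement.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
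We have $w_{\alpha,\beta,\delta}f_0\le\jb{x}^{-k}\cdot\jb{v}^{2\delta}e^{-\alpha|v|^\beta}$, and both factors lie in $L^1\cap L^\infty(\R^N)$. So a small multiple of $f_0$ satisfies \eqref{small} for all $p$ and $q$. By \eqref{inv}, it remains to prove \eqref{blow} for the solution $f$ of Theorem \ref{thm:exist}.

Fix $t>0$ and $\alpha'>0$. Put
\[
\eta=e^{-2\alpha R^\beta},\qquad V=R^{1+\beta/2},
\]
where $R\ge1$ is so large that $4V\eta\le1$ and $\eta^4\le t$.

\medskip
\noindent\textit{(i) The Maxwellian near the vacuum point.} We claim that
\begin{equation}\label{hot}
\M(f)(s,x,v)\ge c\,\eta\,e^{-C|v|^2/R^2}\qquad\text{for }0\le s\le\eta^4,\quad \eta^3\le|x|\le4\eta^3,\quad v\in\R^N.
\end{equation}
Fix such $s$ and $x$, and write $v=Rz$. If $|z|\le1$, then $\eta^3/2\le|x-sv|\le5\eta^3\le1$, so that
\[
2^{-k}\eta\le f_0(x-sv,v)\le2\eta .
\]
If $|z|\ge1$, then
\[
f_0(x-sv,v)\le e^{-2\alpha R^\beta|z|^\beta}\le\eta\,e^{-2\alpha(|z|^\beta-1)}.
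\]
At time $s$, the last term in \eqref{X} is at most $Cs\jb{v}^{-k}\le C\eta\jb{z}^{-k}$. Therefore $g(z)=\eta^{-1}f(s,x,Rz)$ satisfies
\[
c\,\mathbf 1_{|z|\le1}\le g(z)\le C\jb{z}^{-k}.
\]
The fields of $g$ thus obey $\rho\ge c$ and, by Lemma \ref{lem:PP}, $\Lambda^2/\sqrt T\le C$. The last inequality bounds both $\Lambda$ and $1/\sqrt T$, so $|u|+T+T^{-1}\le C$. Hence $\M(g)(z)\ge ce^{-C|z|^2}$, which is \eqref{hot} by \eqref{inv}.

\medskip
\noindent\textit{(ii) Transport to time $t$.} Consider the set
\[
E=\{(x,v):\ V\le|v|\le2V,\ \ 2\eta^3\le|x-tv|\le3\eta^3\},
\]
whose measure is at least $c\eta^{3N}$. If $(x,v)\in E$ and $0\le s\le\eta^4$, then $s|v|\le\eta^3$, so \eqref{hot} applies at the point $x-(t-s)v$. Moreover, $|v|^2/R^2\le4R^\beta$. By \eqref{mild}, almost everywhere on $E$,
\[
f(t,x,v)\ge e^{-t}\int_0^{\eta^4}\M(f)(s,x-(t-s)v,v)\,ds\ge c\,e^{-t}\eta^5e^{-CR^\beta}.
\]
Every power of $\eta$ has the form $e^{-CR^\beta}$, so
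\begin{equation}\label{final}
\iint_Ew_{\alpha',\beta,\delta}f(t)\,dx\,dv\ge c\,e^{-t}\exp\big(\alpha'R^{\beta(1+\beta/2)}-CR^\beta\big).
\end{equation}
Now $E\subset B\times B$, where $B$ is the ball of radius $2(1+t)V$ about the origin. By H\"older's inequality, the left-hand side of \eqref{final} is at most $|B|^{2-1/p-1/q}$ times either of the norms in \eqref{blow}. As $R\to\infty$, the volume $|B|$ grows polynomially, while the right-hand side of \eqref{final} grows faster than any power of $R$. Both norms are therefore infinite.
\end{proof}

It remains to construct the solution.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:exist}}]
Let $X$ be the set of Borel functions that satisfy \eqref{X} at every point.

\medskip
\noindent\textit{(i) $\Phi$ maps $X$ to $X$.} Since $\max\{\jb{x},\jb{v}\}\le(1+t)\max\{\jb{x-tv},\jb{v}\}$, we have
\[
S_t\Psi\le e^{-t}(1+t)^k\Psi\le C\Psi\qquad\text{for all }t\ge0.
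\]
Clearly $f_0\le C\Psi$. Also, Lemma \ref{lem:PP}, applied for fixed $x$ with the exponents $k$ and $2k$, shows that $0\le F\le K\Psi$ implies $\M(F)\le CK\Psi$. So we can fix $A$ such that, for all $t,K\ge0$,
\[
S_tf_0\le A\Psi,\qquad\text{and}\qquad S_t\M(F)\le AK\Psi\quad\text{whenever }0\le F\le K\Psi .
\]
If $f\in X$, then $f(s)\le Ae^{As}\Psi$, and hence
\[
0\le\Phi f(t)-S_tf_0\le\int_0^tA^2e^{As}\Psi\,ds=A(e^{At}-1)\Psi .
\]

\medskip
\noindent\textit{(ii) An integrable Lipschitz constant.} Let $f\in X$ and $0<t\le t_*$. Constants may now also depend on $t_*$. The set $\{v:|x-tv|<t/2\}$ is a ball of radius $1/2$, so it covers at most half of the ball $|v|\le1$. On the rest of the unit ball, $|x-tv|\ge t/2$ and $\jb{x-tv}\le(1+t_*)\jb{x}$. The lower bound in \eqref{X} therefore gives
\[
\rho(t,x)\ge c\min\{t^{1/3},\jb{x}^{-k}\}\ge c\,t^{1/3}\jb{x}^{-k}.
\]
Since $f(t,x,v)\le C\jb{x}^{-k}\jb{v}^{-k}$, Lemma \ref{lem:PP} yields $\Lambda^2/\sqrt T\le Ct^{-1/3}$ for the fields of $f$, uniformly in $x$. We insert this in Lemma \ref{lem:Lip}, integrate in $x$, and use $\|S_tF\|_{\mathcal E}\le\|F\|_{\mathcal E}$. This gives a constant $L$ such that
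\begin{equation}\label{contr}
\|\Phi f(t)-\Phi h(t)\|_{\mathcal E}\le L\int_0^ts^{-2/3}\|f(s)-h(s)\|_{\mathcal E}\,ds,\qquad 0\le t\le t_*,
\end{equation}
for every $f\in X$ and every Borel $h\ge0$ with $\sup_{s\le t_*}\|h(s)\|_{\mathcal E}<\infty$.

\medskip
\noindent\textit{(iii) Iteration.} Let $f^0(t)=S_tf_0$ and $f^{n+1}=\Phi f^n$. By (i), every $f^n$ lies in $X$. By \eqref{contr} and induction,
\[
\|f^{n+1}(t)-f^n(t)\|_{\mathcal E}\le C\,\frac{(3Lt^{1/3})^n}{n!},\qquad 0\le t\le t_* .
\]
These bounds are summable for every $t_*$. Hence $f^n(t)$ converges almost everywhere, and also in $\mathcal E$ locally uniformly in $t$, to $f(t)$, where $f=\limsup_nf^n\in X$. By \eqref{contr} we may pass to the limit in $f^{n+1}=\Phi f^n$, so $f$ is a global mild solution.

Finally, let $h$ be any mild solution on $[0,t_*]$. Applying \eqref{contr} $n$ times gives
\[
\|f(t)-h(t)\|_{\mathcal E}\le\frac{(3Lt^{1/3})^n}{n!}\,\sup_{s\le t_*}\|f(s)-h(s)\|_{\mathcal E}.
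\]
Letting $n\to\infty$ shows that $h(t)=f(t)$ almost everywhere.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BGK} Bhatnagar, P. L., Gross, E. P., Krook, M.: A model for collision processes in gases. I. Small amplitude processes in charged and neutral one-component systems. Phys. Rev. {\bf 94} (1954), 511--525.

\bibitem{LPSY} Lee, D., Park, Sungbin, Son, S.-J., Yun, S.-B.: Instantaneous exponential ill-posedness of the BGK model in a half-space with inflow boundary conditions. arXiv:2610.01225 (2026).

\bibitem{LPY} Lee, D., Park, Sungbin, Yun, S.-B.: Ill-posedness of the Boltzmann-BGK model in the exponential class. arXiv:2408.08163 (2024).

\bibitem{Mis} Mischler, S.: Uniqueness for the BGK-equation in $\mathbb R^N$ and rate of convergence for a semi-discrete scheme. Differential Integral Equations {\bf 9} (1996), no. 5, 1119--1138.

\bibitem{PY} Park, Sungsu, Yun, S.-B.: The Boltzmann-BGK model with nontrivial collision frequency near vacuum. arXiv:2609.24600 (2026).

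\bibitem{Per} Perthame, B.: Global existence to the BGK model of Boltzmann equation. J. Differential Equations {\bf 82} (1989), no. 1, 191--205.

\bibitem{PP} Perthame, B., Pulvirenti, M.: Weighted $L^\infty$ bounds and uniqueness for the Boltzmann BGK model. Arch. Rational Mech. Anal. {\bf 125} (1993), no. 3, 289--295.

\bibitem{Wel} Welander, P.: On the temperature jump in a rarefied gas. Ark. Fys. {\bf 7} (1954), 507--553.

\end{thebibliography}

\end{document}
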